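\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Landauer Formula with Inelastic Collisions and the Limits of Long-Range Bioelectronic Conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proteins between metallic electrodes conduct unexpectedly well, with little dependence on length or temperature. Papp, Jelenfi, Veszeli and Vattay attributed this to tunneling into the molecule followed by vibrational relaxation, using a Landauer formula based on the Redfield equation. We derive a Landauer formula that dispenses with their Markov, Boltzmann, single-level broadening and small-bias approximations. Its transmission is a convergent sum of non-negative terms, one for each number of inelastic collisions, and it holds exactly for every solution of the self-consistent Born equations. For local Ohmic baths it lies between the dephasing-probe and voltage-probe conductances, which gives a strong-decoherence formula with an error bound. For a molecule of length $L$ with tunneling constant $\kappa$ and no states within $\Delta$ of the bias window, we prove that the current decays with exponent $\min(2\kappa L,\Delta/kT)$. A similar bound holds for arbitrary contacts if only one layer of the molecule is gapped. The length- and temperature-independent conductance predicted for gapped molecules is therefore absent. A finite-time version of this conclusion is proved without the Born approximation.
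\end{abstract}

\noindent\textbf{Keywords:} Landauer formula $\cdot$ protein conductance $\cdot$ inelastic transport

\section{Introduction}

Measurements on proteins bound to metallic electrodes are often condensed into three observations, the stylized facts of Ref.~\cite{papp19}:
\begin{itemize}
\item A well contacted protein conducts at the nanosiemens level across several nanometers \cite{zhang}.
\item The current falls only slowly with the separation of the electrodes \cite{bera}.
\item Cooling to a few tens of kelvins changes it very little \cite{sepunaru}.
\end{itemize}
Papp et al.\ \cite{papp19} combined Lorentzian level broadening with a Redfield equation and obtained a generalized Landauer formula. For strong contacts and strong decoherence it becomes
\begin{equation}
G=\frac{e^2}{h}\sum_{c=e,h}\left(T_c^RP_c^L+T_c^LP_c^R\right),\qquad
T^\alpha_c=\sum_{n\in c}\frac{\Gamma_n\Gamma_n^\alpha}{(E_F-\varepsilon_n)^2+\Gamma_n^2/4}.\label{old}
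\end{equation}
Here $c$ labels electron and hole levels, $\Gamma_n=\Gamma_n^L+\Gamma_n^R$ is the contact width of level $\varepsilon_n$, and the exit probabilities satisfy $P_c^L+P_c^R=1$. This expression neither decays exponentially with length nor vanishes at zero temperature. It has been used to interpret experiments \cite{papp23}, and it reappears as the mixed term of a later formula that includes Pauli blocking \cite{papp24}. The most recent treatment \cite{vattay26} concerns thermal injection through weak contacts. All these theories are Markovian and linear in the bias.

Green function theory gives the current in general form \cite{meir}, and Landauer-like versions with correction terms or renormalized couplings have been studied \cite{ness,klein}. Fictitious probes \cite{buttiker,damato,kilgour} give closed formulas and have been related to local scattering \cite{mclennan,hershfield}, but their predictions in a gap depend on how the probe strength is chosen \cite{mohammad}. Exponential decay is established for rigid chains \cite{prodan}, and single-carrier master equations show a crossover from tunneling to activated hopping \cite{segal}. We know of no result that decides whether strong contacts and vibrations together open the third channel described by (\ref{old}). In this paper we derive a formula that can decide it.

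We start from the standard self-consistent Born equations \cite{datta,frederiksen}. The molecule has $N$ orthonormal localized orbitals and a Hamiltonian $H$, which includes all static potentials and may depend on the bias. The leads have constant width matrices $\Gamma_L,\Gamma_R\ge0$ and Fermi functions $f_L,f_R$, with $\mu_L-\mu_R=eU\ge0$. Finitely many independent thermal baths couple through $\sum_\lambda M_\lambda\otimes B_\lambda$, with Hermitian matrices $M_\lambda$. With $\beta=1/kT<\infty$, their correlation functions obey
\begin{equation}
C_\lambda(t)=\langle B_\lambda(t)B_\lambda\rangle=\int D_\lambda(\omega)e^{-i\omega t/\hbar}d\omega,\qquad
D_\lambda(-\omega)=e^{-\beta\omega}D_\lambda(\omega).\label{kms}
\end{equation}
The energy-resolved electron and hole densities $n(E),p(E)\ge0$ are $N\times N$ matrices satisfying
\begin{align}
n&=g\Big[f_L\Gamma_L+f_R\Gamma_R+\sum_\lambda S^{\rm in}_\lambda\Big]g^\dagger,&
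S^{\rm in}_\lambda(E)&=\int D_\lambda(E'-E)M_\lambda n(E')M_\lambda\,dE',\label{n}\\
p&=g\Big[(1-f_L)\Gamma_L+(1-f_R)\Gamma_R+\sum_\lambda S^{\rm out}_\lambda\Big]g^\dagger,&
S^{\rm out}_\lambda(E)&=\int D_\lambda(E-E')M_\lambda p(E')M_\lambda\,dE'.\label{p}
\end{align}
The vibrational widths $\Gamma_\lambda=S_\lambda^{\rm in}+S_\lambda^{\rm out}$ determine the propagator,
\begin{equation}
g^{-1}=E-H+\tfrac i2(\Gamma_L+\Gamma_R)-\Sigma,\qquad
\Sigma(E)=\sum_\lambda\int\frac{dE'}{2\pi}\frac{\Gamma_\lambda(E')}{E-E'+i0}.\label{g}
\end{equation}
Writing $\Gamma$ for the sum of all lead and bath widths, the spectral function is $A=n+p=g\Gamma g^\dagger=g^\dagger\Gamma g$. A solution is required to satisfy the sum rule $\int A\,dE=2\pi$, and the current is
\begin{equation}
I=\frac{2e}{h}\int\Tr\Gamma_R(n-f_RA)\,dE.\label{I}
\end{equation}
Like the Redfield equation, these equations use second-order vibrational self-energies and baths that stay thermal. Unlike it, they treat the contacts to all orders and distinguish the energy of a carrier from the energy of the orbital it occupies. Outside Section~\ref{weak}, we make no further approximation.

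\section{Derivation of the transmission formula}

We assume three things throughout.
\begin{enumerate}
\item[(i)] Each $C_\lambda(t)$ is integrable and $D_\lambda(\omega)>0$. An arbitrarily weak Ohmic background ensures the positivity.
\item[(ii)] $\sum_\lambda M_\lambda^2$ is invertible, so that every state feels some vibration.
\item[(iii)] No proper subspace invariant under $H$ and all $M_\lambda$ contains the range of $\Gamma_L+\Gamma_R$, so that every state can be reached from the leads.
\end{enumerate}
Let $\Pi_\lambda$ project on the orbitals on which $M_\lambda$ acts. We rescale the $B_\lambda$ so that $\sum_\lambda\|M_\lambda\|^2\Pi_\lambda\le1$. The strength of the vibrations is then measured by
\begin{equation}
s=\max_\lambda\frac1\hbar\int_0^\infty|C_\lambda(t)|\,dt,\qquad
\sigma_\Omega^2=4\max_\lambda\int_0^\infty D_\lambda(\omega)e^{-\omega/\Omega}d\omega,
\end{equation}
where $0<\Omega\le\infty$. Appendix A shows that (\ref{n})--(\ref{g}) have a solution and that $\|\Sigma(E)\|\le s$. Our results hold for every solution, so uniqueness is not needed.

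The equations are nonlinear, but the departure from equilibrium obeys a linear equation at any bias. Let $f$ be a Fermi function at temperature $T$ with any chemical potential, and define
\begin{equation}
K_\lambda(E,E')=D_\lambda(E'-E)[1-f(E)]+D_\lambda(E-E')f(E).\label{K}
\end{equation}
The two terms describe an electron and a hole scattered from $E'$ to $E$. By (\ref{kms}),
\begin{equation}
K_\lambda(E,E')=D_\lambda(E'-E)\frac{1-f(E)}{1-f(E')}=D_\lambda(E-E')\frac{f(E)}{f(E')}.\label{K2}
\end{equation}
Introduce the positivity-preserving maps
\[
(\mathcal K_\lambda X)(E)=\int K_\lambda(E,E')M_\lambda X(E')M_\lambda\,dE',\qquad
\mathcal K=\sum_\lambda\mathcal K_\lambda,\qquad \mathcal GX=gXg^\dagger .
\]
Equation (\ref{K2}) says that $(1-f)S^{\rm in}_\lambda=\mathcal K_\lambda[(1-f)n]$ and $fS^{\rm out}_\lambda=\mathcal K_\lambda[fp]$. We multiply (\ref{n}) by $1-f$ and (\ref{p}) by $f$, and subtract. For $X=n-fA$ this gives
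\begin{equation}
X=\mathcal G\big[(f_L-f)\Gamma_L+(f_R-f)\Gamma_R+\mathcal KX\big].\label{X}
\end{equation}
Appendix A proves that $\mathcal{GK}$ has spectral radius below one on integrable matrix functions. Hence (\ref{X}) is solved by iteration. The source is non-negative for $f=f_R$ and non-positive for $f=f_L$, so
\begin{equation}
f_RA\le n\le f_LA\label{maxp}
\end{equation}
as matrices at every energy. From now on $f=f_R$. Inserting the iterated solution into (\ref{I}) yields
\begin{equation}
I=\frac{2e}{h}\int\big[f_L(E)-f_R(E)\big]\,\mathcal T(E)\,dE,\qquad \mathcal T=\sum_{k=0}^\infty\mathcal T_k,\label{main}
\end{equation}
\begin{equation}
\mathcal T_k(E_0)=\sum_{\lambda_1\dots\lambda_k}\int\prod_{j=1}^kK_{\lambda_j}(E_j,E_{j-1})\,dE_j\;
\Big\|\Gamma_R^{1/2}g(E_k)M_{\lambda_k}\cdots g(E_1)M_{\lambda_1}g(E_0)\Gamma_L^{1/2}\Big\|_2^2,\label{Tk}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This is the formula on which the rest of the paper is based. The term $\mathcal T_k\ge0$ is the transmission with $k$ collisions, and $\mathcal T_0=\Tr\Gamma_Rg\Gamma_Lg^\dagger$ is the coherent one. The propagator is the self-consistent one at the given bias. Apart from that, Pauli blocking enters only through the explicit kernel (\ref{K}).

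The linear conductance is
\begin{equation}
G=G_0\int w\,\mathcal T\,dE,\qquad G_0=\frac{2e^2}{h},\quad w=-\frac{\partial f}{\partial E},\label{lin}
\end{equation}
evaluated on an equilibrium solution. It is the limit of $I/U$ along solutions converging to that one (Appendix A).

\section{Weak contacts}\label{weak}

As a check we take, formally, the limit in which all widths are much smaller than $kT$ and the level spacings. In linear response $X$ then approaches $2\pi\sum_nx_n|n\rangle\langle n|\,\delta(E-\varepsilon_n)$, and (\ref{X}) becomes
\[
\Big(\Gamma_n+\sum_mk_{mn}\Big)x_n=eUw(\varepsilon_n)\Gamma_n^L+\sum_mk_{nm}x_m,\qquad
k_{nm}=2\pi\sum_\lambda|\langle n|M_\lambda|m\rangle|^2K_\lambda(\varepsilon_n,\varepsilon_m).
\]
By (\ref{K2}), these are golden-rule rates multiplied by $[1-f(\varepsilon_n)]/[1-f(\varepsilon_m)]$, as in Ref.~\cite{papp24}. For nearly empty levels this factor is one, and we recover the population equation of Ref.~\cite{papp19}. The earlier theories thus agree with (\ref{main}) when carriers enter by thermal excitation. The disagreement concerns entry by tunneling.

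\section{Strong contacts}

\subsection{Strong decoherence}

In this subsection only, we take real $H,\Gamma_L,\Gamma_R$ and one bath per orbital, $M_i=|i\rangle\langle i|$. We also require $e^{-\beta\omega/2}D_i(\omega)$ to be a positive-definite function. This covers the protein model of Ref.~\cite{papp24},
\[
D_i(\omega)=\frac{\eta\,\omega\,e^{-|\omega|/\omega_c}}{1-e^{-\beta\omega}},
\]
because $\omega/\sinh(\beta\omega/2)$ and $e^{-|\omega|/\omega_c}$ both have positive Fourier transforms.

Let $a,b$ run over the two leads and the $N$ baths, and set $T_{ab}=\Tr\Gamma_ag\Gamma_bg^\dagger$. For trial potentials $\phi_i(E)$, with $\phi_L=1$ and $\phi_R=0$, define
\begin{equation}
\mathcal E(\phi)=\frac{G_0}{2}\int w\sum_{ab}T_{ab}(\phi_a-\phi_b)^2\,dE.
\end{equation}
Minimizing over all $\phi_i(E)$ makes the current into each bath vanish at each energy. This gives the dephasing-probe conductance $G_{\rm DP}$. Minimizing over energy-independent $\phi_i$ makes only the total currents vanish and gives the voltage-probe conductance $G_{\rm VP}$. Appendix B proves that
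\begin{equation}
G_{\rm DP}\le G\le G_{\rm VP}.\label{sandwich}
\end{equation}
The two phenomenological models therefore bracket the microscopic result, provided the probes have the self-consistent self-energies. Given the equilibrium $g$, both bounds require only $N\times N$ linear systems.

The same argument reduces the conductance to four macroscopic parameters. Let $G_{\rm el}=G_0\int wT_{LR}\,dE$ and $G_\alpha=G_0\int w\sum_iT_{\alpha i}\,dE$ for $\alpha=L,R$, and let $G_{\rm int}$ be the conductance of the interior, defined in (\ref{Gint}). Then
\begin{equation}
\Big(\frac1{G_L}+\frac1{G_R}+\frac1{G_{\rm int}}\Big)^{-1}\le G-G_{\rm el}\le\frac{G_LG_R}{G_L+G_R}.\label{series}
\end{equation}
Strong decoherence means $G_{\rm int}\gg\min(G_L,G_R)$. The right-hand side is then accurate, with relative error at most $\min(G_L,G_R)/G_{\rm int}$. It extends the series formula of Refs.~\cite{papp24,vattay26} to arbitrary contacts.

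We can now locate the error in (\ref{old}). Its $T^L$ is the Breit--Wigner form of
\[
\Tr\Gamma_LA=T_{LL}+T_{LR}+\sum_iT_{Li}.
\]
Only the last term feeds the vibrational network, and it is missing from a Lorentzian broadened by the leads alone. The Lorentzian tail describes mostly $T_{LL}$, electrons that penetrate the molecule at energy $E_F$ and return. The Redfield equation treats them as real occupants of the level $\varepsilon_n$, and so gives them the energy $\varepsilon_n-E_F$ at no cost.

\subsection{Distance and temperature dependence}

We return to general couplings and finite bias. Give each orbital a coordinate $0\le z_i\le L$, with $z_i=0$ where $\Gamma_L$ acts and $z_i=L$ where $\Gamma_R$ acts. Let $z$ vary by at most $r$ among the orbitals coupled to any one bath. Denote by $\xi(E)$ the distance of $E$ from the bias window $[\mu_R,\mu_L]$.

We call the junction \emph{gapped}, with constants $\Delta,\kappa,\delta>0$, if
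\begin{equation}
\|e^{y}g(E)e^{-y}\|\le\frac1\delta\label{gap}
\end{equation}
whenever $\xi(E)\le\Delta$ and $y$ is a real diagonal matrix with $|y_i-y_j|\le\kappa(1-\xi/\Delta)|z_i-z_j|$. In words, the coherent amplitude decays with constant $\kappa$ in the bias window, and the decay constant falls at most linearly to zero at distance $\Delta$.

This can be checked without solving (\ref{n})--(\ref{g}), by the method of Combes and Thomas \cite{combes}. Suppose the eigenvalues of $H$ are at least $\Delta_0$ away from the window, and put
\[
J_\kappa=\max_i\sum_j|H_{ij}|\big(e^{\kappa|z_i-z_j|}-1\big).
\]
Since $J_\kappa$ is convex in $\kappa$, we have $\|e^yHe^{-y}-H\|\le(1-\xi/\Delta)J_\kappa$. The lead widths commute with $y$, and $\|e^y\Sigma e^{-y}\|\le e^{\kappa r}s$ by Appendix A. Hence (\ref{gap}) holds with
\begin{equation}
\delta=\Delta_0-\max(\Delta,J_\kappa)-\tfrac12\|\Gamma_L+\Gamma_R\|-e^{\kappa r}s\label{bare}
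\end{equation}
whenever this is positive.

Choose $\Omega\in[2kT,\infty]$ and assume that $\bar\sigma=e^{\kappa r}\sigma_\Omega<\delta$. We follow the excess density $X=n-f_RA\ge0$ with the diagonal weight
\begin{equation}
\Lambda_i(E)=\exp\Big[\frac{|E-\mu_R|}{\Omega}+\Phi-(\Phi-2\kappa z_i)_+\Big(1-\frac{\xi}{\Delta}\Big)_+\Big],\qquad
\Phi=\min\Big(2\kappa L,\ \frac{\Delta}{kT}-\frac{2\Delta}{\Omega}\Big),\label{weight}
\end{equation}
where $x_+=\max(x,0)$. The weight grows along the molecule no faster than tunneling amplitudes decay. It grows with energy no faster than detailed balance suppresses absorption. Appendix C turns the latter property into
\begin{equation}
\int\Tr\Lambda\,\mathcal KX\,dE\le\bar\sigma^2x,\qquad x=\int\Tr\Lambda X\,dE<\infty.\label{contr}
\end{equation}
For $\xi\le\Delta$ we apply (\ref{gap}) with $e^{2y}=\Lambda(E)$ to (\ref{X}) and find
\[
\delta^2\Tr\Lambda X\le\Tr\Lambda\big[(f_L-f_R)\Gamma_L+\mathcal KX\big].
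\]
For $\xi>\Delta$ we use $X\le(f_L-f_R)A$, from (\ref{maxp}). Integration over energy gives
\begin{equation}
(\delta^2-\bar\sigma^2)\,x\le\int_{\xi\le\Delta}(f_L-f_R)\Tr\Lambda\Gamma_L\,dE+\delta^2\int_{\xi>\Delta}(f_L-f_R)\Tr\Lambda A\,dE.\label{two}
\end{equation}
The two integrals are estimated in Appendix C. On the right contact $\Lambda\ge e^\Phi$, so $I\le(2e/h)\|\Gamma_R\|e^{-\Phi}x$. We arrive at
\begin{equation}
\boxed{\ \frac IU\le\frac{2e^2}{h}\,e^{(\Delta+eU)/\Omega}\,
\frac{\|\Gamma_R\|\,\big(5\Tr\Gamma_L+2\pi N\delta^2/\Delta\big)}{\delta^2-\bar\sigma^2}\,(1+\Phi)\,e^{-\Phi}\ }\label{bound}
\end{equation}
which is our main result. The limit $U\to0$ gives the same bound on $G$.

If $e^{\kappa r}\sigma_\infty<\delta$, we can take $\Omega=\infty$, and then $\Phi=\min(2\kappa L,\Delta/kT)$. Stronger coupling is covered at low temperature. For Ohmic baths $D_\lambda(\omega)\le\eta(\omega+kT)$ when $\omega>0$, so $\sigma_\Omega^2\le6\eta\Omega^2$. The choice $\Omega=\delta e^{-\kappa r}/\sqrt{12\eta}$ is then admissible for any $\eta$ once $kT\le\Omega/2$. As long as (\ref{gap}) holds, only the prefactor changes.

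The exponent cannot be improved in general. A uniform chain with vanishing vibrational coupling already has a tunneling contribution $e^{-2\kappa L}$ and a thermionic one $e^{-\Delta/kT}$. Equation (\ref{bound}) says that no sequence of tunneling steps and collisions has a better exponent. In particular, a low-temperature plateau, or a term activated only by the spacing between LUMO and LUMO$+1$, must carry the factor $e^{-2\kappa L}$.

\subsection{Arbitrary contacts and a single gapped layer}

Cofactors and very strong bonds can put levels into the gap, and then (\ref{gap}) may fail. A bound survives if just one layer is free of such levels.

Shift the coordinate so that the layer is $|z|<\ell/2$, with one contact on either side of it. Assume that $H$ also connects only orbitals at most $r$ apart in $z$, with $\ell>2r$. Suppose the eigenvalues of $H$ restricted to the layer are at least $\Delta_0$ away from the bias window, and that
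\[
\delta=\Delta_0-\Delta-J_\kappa-e^{\kappa r}s>\bar\sigma=e^{\kappa r}\sigma_\infty .
\]
No condition is placed on the levels outside the layer or on the size of $\Gamma_L,\Gamma_R$. Appendix D proves that
\begin{equation}
I\le\frac{2e}{h}\big(1-e^{-eU/kT}\big)\,bN'\big(e^{-\kappa\ell}+e^{-\Delta/kT}\big),\label{slab}
\end{equation}
\[
b=2\pi e^{2\kappa r}(J+3s)\,\frac{[\bar\sigma+e^{\kappa r}(J+s)]^2+\delta^2}{(\delta-\bar\sigma)^2}.
\]
Here $N'$ is the number of orbitals with $|z|<\ell/2+r$, and $J=\max_i\sum_{j\ne i}|H_{ij}|$.

The change from $2\kappa$ to $\kappa$ is unavoidable with arbitrary surroundings. Place two aligned levels on opposite sides of the layer, coupled through it by $V\propto e^{-\kappa\ell}$, and give each the lead width $2V$. Their coherent transmission is $4V^4/(E^4+4V^4)$, whose integral is $\pi V$.

\subsection{Order of magnitude}

Consider a chain of $N=20$ orbitals with spacing $a$. The site energies lie between $1.0$ and $1.2$ eV above $E_F$, the hopping is $0.05$ eV, and each end has a contact width of $0.1$ eV. Take $T=30$ K and any on-site baths with $s\le0.05$ eV and $\sigma_\infty\le0.1$ eV.

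Since $P^L+P^R=1$ and $\sum_n(\Gamma_n^\alpha)^2\ge(\Tr\Gamma_\alpha)^2/N$, formula (\ref{old}) predicts at least
\[
\frac{e^2}{h}\,\frac{0.1^2}{20\,(1.3^2+0.05^2)}>11\ {\rm nS}.
\]
In (\ref{bare}) we have $\Delta_0\ge0.9$ eV. Choosing $e^{\kappa a}=5$ and $\Delta=0.4$ eV gives $J_\kappa=0.4$ eV and $\delta=0.4$ eV. With $\Omega=\infty$ we get $\Phi=38\ln5\approx61.2$, and (\ref{bound}) yields
\[
G\le G_0\times34\times62.2\times5^{-38}<10^{-18}\ {\rm nS}.
\]
Formula (\ref{old}) was proposed for $kT\ll\Gamma_n\ll\hbar/\tau_{\rm relax}$. Moving toward that regime does not remove the conflict. If both contact widths and the temperature are reduced by a factor of $10^6$, thirteen orders of magnitude remain.

\subsection{Beyond the Born approximation}

Part of the conclusion can be proved for the full many-body problem. Consider a finite tight-binding system that includes leads of any size. Allow arbitrary density--density interactions, and finitely many harmonic modes coupled linearly to the orbital occupations with any strength. Keep the layer geometry and hopping range $r$ used above.

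Let $\epsilon_i$ be the smallest energy, measured from $E_F$, needed to add an electron to orbital $i$ when the hopping is off and the modes are relaxed. The minimum is taken over the occupations of all other spin orbitals. Assume that within the layer
\begin{equation}
\epsilon_i\ge\Delta+\sum_{j\ne i}|H_{ij}|e^{\kappa|z_i-z_j|}.\label{add}
\end{equation}
Let $G(\tau)$ be the Kubo conductance at time $\tau$ after a potential step is switched on at $z=0$, and let $J_\times=\sum_{z_i<0\le z_j}|H_{ij}|$. Appendix E shows that
\begin{equation}
|G(\tau)|\le\frac{16e^2J_\times^2\,\tau}{\hbar^2kT}\,\max\big(e^{-\Delta/kT},e^{-\kappa(\ell-2r)}\big),\label{exact}
\end{equation}
uniformly in the size of the leads and the number of modes. A layer that blocks holes is treated by particle--hole conjugation. Thus a conductance of fixed size could develop only after an exponentially long time. This estimate does not control the limit $\tau\to\infty$.

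\section{Experiments}

We report no new measurements or computations, but the bounds restrict the interpretation of existing data.

The low-temperature plateaus fitted in Refs.~\cite{papp19,papp23} cannot be assigned to the mechanism (\ref{old}). For films a few nanometers thick, the tunneling branch of (\ref{bound}) remains available. Coherent tunneling has indeed been found to account for a 3 nm multi-heme junction \cite{futera}.

This explanation is not plausible for bacteriorhodopsin films up to 60 nm thick, whose current is nearly independent of temperature \cite{bera}. Even $\kappa=1\ {\rm nm}^{-1}$ gives $e^{-\kappa\ell}<10^{-26}$ at that thickness. Within the present model, (\ref{slab}) requires every thick layer along the current path to have states close to the bias window, or an anomalously small $\kappa$. If such states provide $G_{\rm int}\gg\min(G_L,G_R)$, then (\ref{series}) gives a contact-limited conductance.

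\section{Discussion}

Formula (\ref{main}) keeps the Landauer form at finite bias and for any contact strength, and it accounts for the energy exchanged in every collision. It reproduces the weak-contact theory of Ref.~\cite{papp19} and replaces the strong-decoherence result by (\ref{series}). It also shows that vibrations cannot turn the evanescent tail of a contact into a long-range current.

The stationary results are exact consequences of the self-consistent Born equations. They do not cover vibrations heated by the current or dynamical electron correlations. Outside this approximation we have proved only the finite-time bound (\ref{exact}). Nor have we explained the stylized facts. The bounds show what an explanation within this class of models must contain: electronic states near the Fermi level of the electrodes along the whole path, or very slowly decaying tunneling amplitudes.

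\appendix
\section{}

\paragraph{Self-energy.} Let $d_\lambda(x)=-(i/\hbar)\int_0^\infty C_\lambda(t)e^{ixt/\hbar}dt$. By (i), $D_\lambda$ and $d_\lambda$ are bounded, uniformly continuous and vanish at infinity, and $|d_\lambda|\le s$. Equation (\ref{g}) reads
\[
\Sigma(E)=\sum_\lambda\int\frac{dE'}{2\pi}M_\lambda\big[d_\lambda(E-E')p(E')-\overline{d_\lambda(E'-E)}\,n(E')\big]M_\lambda .
\]
The sum rule and the Cauchy--Schwarz inequality give
\[
|\langle u,\Sigma v\rangle|\le s\sum_\lambda\|M_\lambda\|^2\,\|\Pi_\lambda u\|\,\|\Pi_\lambda v\|.
\]
Hence $\|\Sigma\|\le s$. If a real diagonal $y$ varies by at most $\kappa r$ on the orbitals of each bath, substituting $e^yu$ and $e^{-y}v$ gives $\|e^y\Sigma e^{-y}\|\le e^{\kappa r}s$. Dominated convergence shows that $\Sigma(E)\to0$ as $|E|\to\infty$.

\paragraph{Existence.} Take any $n,p\ge0$ obeying the sum rule, and let $n',p'$ be the right-hand sides of (\ref{n}) and (\ref{p}). By (i) and (ii), $\Gamma(E)>0$, so $g$ is continuous on the real axis. It is analytic in the upper half plane and behaves as $1/E+O(E^{-2})$. Therefore $n'+p'=i(g-g^\dagger)$ obeys the sum rule.

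Since $\|\Sigma\|\le s$, there are constants $E_0,c$, independent of $n,p$, with $\|g\|\le2/|E|$ and $\|n'+p'\|\le c/E^2$ for $|E|\ge E_0$. Fix $E_1\ge\max(E_0,2c/\pi)$. The pairs that also satisfy $\int_{|E|>E_1}(n+p)\,dE\le\pi$ form a closed convex set in $L^1$, and it is mapped into itself. On this set, for $|E|\le E_1$,
\[
\Gamma(E)\ge\pi\min_{\lambda,\ |\omega|\le2E_1}D_\lambda(\omega)\,\sum_\lambda M_\lambda^2,
\]
so $g$ is uniformly bounded. The images are equicontinuous and dominated by a multiple of $1/(1+E^2)$. They are thus relatively compact, and the map is continuous by dominated convergence. Schauder's theorem gives a solution. All solutions lie in one compact set, uniformly for bounded $H,\mu_L,\mu_R$.

\paragraph{Convergence of the series.} The kernels $K_\lambda$ are bounded, uniformly continuous and strictly positive. The same equicontinuity argument shows that $\mathcal{GK}$ is compact on Hermitian $L^1$ functions. Suppose its spectral radius is $\varrho\ge1$.

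We use the Krein--Rutman theorem \cite{deimling}: if a compact operator preserves a closed generating cone and has spectral radius $\varrho>0$, its adjoint has an eigenvector in the dual cone with eigenvalue $\varrho$. So there is a bounded $\psi\ge0$, $\psi\neq0$, with
\[
\varrho\,\psi(E')=\sum_\lambda\int K_\lambda(E,E')M_\lambda g^\dagger(E)\psi(E)g(E)M_\lambda\,dE .
\]
This $\psi$ is continuous. As $K_\lambda>0$, its null space $\mathcal V$ does not depend on energy, and $g(E)M_\lambda\mathcal V\subset\mathcal V$ for all $E$ and $\lambda$.

The function $X_+=(1-f)n\ge0$ satisfies
\[
X_+-\mathcal{GK}X_+=(1-f)\,g(f_L\Gamma_L+f_R\Gamma_R)g^\dagger .
\]
Paired with $\psi$, the left side is non-positive and the right side is non-negative. Both vanish, so $g(E)$ maps the range of $\Gamma_L+\Gamma_R$ into $\mathcal V$.

Since $Eg(E)\to1$, the space $\mathcal V$ contains that range and is invariant under every $M_\lambda$. By (ii), $\sum_\lambda M_\lambda^2$ maps $\mathcal V$ onto itself, so the spaces $M_\lambda\mathcal V$ span $\mathcal V$. Hence $g(E)\mathcal V=\mathcal V$, and $g^{-1}(E)-E$ preserves $\mathcal V$. Letting $E\to\infty$ shows that $H$ preserves $\mathcal V$. By (iii), $\mathcal V$ is the whole space, which contradicts $\psi\ne0$. Thus $\varrho<1$.

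Finally, let $U\to0$ with $H$ convergent. By compactness, any sequence of solutions has a subsequence converging to an equilibrium solution. Along it $\mathcal{GK}$ converges in norm and $(f_L-f_R)/eU\to w$ uniformly. This proves (\ref{lin}).

\section{}

In equilibrium $n=fA$. Write $a_i=A_{ii}$ and $\Gamma_i=\gamma_i|i\rangle\langle i|$, so that $\gamma_i(E)=\int K_i(E',E)a_i(E')dE'$. The matrix $g$ is symmetric, so $T_{ab}=T_{ba}$. Define
\[
m_i=w\gamma_ia_i=w\sum_bT_{ib},\qquad c_i(E,E')=a_i(E)K_i(E,E')w(E')a_i(E').
\]
By (\ref{K2}), with $\omega=E'-E$,
\[
c_i(E,E')=a_i(E)a_i(E')\sqrt{w(E)w(E')}\;e^{-\beta\omega/2}D_i(\omega).
\]
This kernel is symmetric and positive semidefinite, and $\int c_i\,dE'=m_i$. The operator $Q_iu=m_i^{-1}\int c_i\,u\,dE'$ is therefore self-adjoint on $L^2(m_i\,dE)$, with $Q_i1=1$ and $0\le Q_i\le1$.

Let $X_1=\lim X/eU$ and write $(X_1)_{ii}=wa_iu_i$. By (\ref{maxp}), $0\le u_i\le1$. Put $v_i=Q_iu_i$, $v_L=1$ and $v_R=0$. Then $\mathcal K_iX_1=wv_i\Gamma_i$, and (\ref{X}) gives
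\[
m_iu_i=w\sum_bT_{ib}v_b,\qquad G=G_0\int w\sum_bT_{Rb}v_b\,dE .
\]
The bilinear form of $\mathcal E$ is $\mathcal E(v,\phi)=G_0\int w\sum_{ab}\phi_aT_{ab}(v_a-v_b)\,dE$. Bath $i$ contributes $G_0\langle\phi_i,v_i-u_i\rangle$, which vanishes for constant $\phi_i$. Taking $\phi=1$ at all nodes shows that the left lead contributes $G\phi_L$. Hence, for $\phi_L=1$ and $\phi_R=0$,
\begin{equation}
\mathcal E(v,\phi)=G-G_0\sum_i\langle\phi_i,(1-Q_i)u_i\rangle.\label{bil}
\end{equation}
Set $\phi=v$ and use $Q(1-Q)\ge Q^2(1-Q)\ge0$. This gives
\begin{equation}
G\ge\mathcal E(v)+\mathcal F(v),\qquad\mathcal F(\phi)=G_0\sum_i\langle\phi_i,(1-Q_i)\phi_i\rangle\ge0,\label{low}
\end{equation}
and in particular $G\ge G_{\rm DP}$. For energy-independent $\phi$, (\ref{bil}) gives
\[
G^2=\mathcal E(v,\phi)^2\le\mathcal E(v)\mathcal E(\phi)\le G\,\mathcal E(\phi).
\]
This proves (\ref{sandwich}). Taking all $\phi_i$ equal to $G_L/(G_L+G_R)$ proves the upper bound in (\ref{series}).

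Let $\bar\phi_\alpha$ be the average of $\phi_i(E)$ with weights $wT_{\alpha i}$, and let $\mathcal E_{\rm int}$ be the part of $\mathcal E$ that involves no lead. Define
\begin{equation}
G_{\rm int}=\inf\big\{\mathcal E_{\rm int}(\phi)+\mathcal F(\phi):\ \bar\phi_L-\bar\phi_R=1\big\}.\label{Gint}
\end{equation}
Jensen's inequality in (\ref{low}) yields
\[
G-G_{\rm el}\ge G_L(1-\bar v_L)^2+G_{\rm int}(\bar v_L-\bar v_R)^2+G_R\bar v_R^2 .
\]
The three potential drops add up to one, so the Cauchy--Schwarz inequality gives the lower bound in (\ref{series}).

\section{}

Let $\zeta$ be the distance of $E$ from the segment joining $\mu_R$ to $E'$, and let $\omega=|E-E'|$. We claim that
\[
K_\lambda(E,E')\le2D_\lambda(\omega)e^{-\beta\zeta}.
\]
The kernel is unchanged by reflecting both energies about $\mu_R$, so we may assume $E'\ge\mu_R$.
\begin{itemize}
\item On the segment, the claim follows from $D_\lambda(\pm\omega)\le D_\lambda(\omega)$.
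\item For $E>E'$, the first term of (\ref{K}) gains the factor $e^{-\beta\zeta}$ from (\ref{kms}), and the second gains it from $f(E)$.
\item For $E<\mu_R$, the first term gains it from $1-f(E)$, and the second from (\ref{kms}).
\end{itemize}
In all three cases $|E-\mu_R|-|E'-\mu_R|=2\zeta-\omega$ and $\xi(E)\le\xi(E')+\zeta$. Apart from its first term, the exponent in (\ref{weight}) increases with $\xi$ at a rate between $0$ and $\beta-2/\Omega$. Therefore $\Lambda_i(E)/\Lambda_i(E')\le e^{\beta\zeta-\omega/\Omega}$, and
\[
\int K_\lambda(E,E')\Lambda_i(E)\,dE\le\sigma_\Omega^2\,\Lambda_i(E').
\]
We also have $M_\lambda\Lambda M_\lambda\le e^{2\kappa r}\|M_\lambda\|^2\Pi_\lambda\Lambda$. Summing over $\lambda$ proves the inequality in (\ref{contr}). Finiteness of $x$ follows from (\ref{maxp}) and
\begin{equation}
f_L-f_R=(1-e^{-\beta eU})f_L(1-f_R)\le(1-e^{-\beta eU})\,e^{-\beta\xi}.\label{window}
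\end{equation}

To estimate (\ref{two}), put $\theta=\beta\Delta-\Phi\ge0$ and $F=e^{(\Delta+eU)/\Omega}$. We use
\[
\beta\Delta\le(1+\Phi)(1+\theta),\qquad\frac{1-e^{-\theta}}{\theta}\le\frac2{1+\theta},\qquad1-e^{-\beta eU}\le\min(1,\beta eU).
\]
On the left contact $\Lambda\le Fe^{\Phi\xi/\Delta}$ for $\xi\le\Delta$. The first integral is thus at most
\[
F\Tr\Gamma_L\,(1-e^{-\beta eU})\Big(eU+\frac{4\Delta}{1+\theta}\Big)\le5F\,eU(1+\Phi)\Tr\Gamma_L .
\]
For $\xi>\Delta$ we have $\Lambda e^{-\beta\xi}\le Fe^{-\theta}$. By the sum rule, the second integral is at most
\[
2\pi NF\beta eU\,e^{-\theta}\le2\pi NF\,eU(1+\Phi)/\Delta .
\]
These two estimates give (\ref{bound}).

\section{}

\paragraph{Current through a cut.} Put $Y_L=(f_L-f_R)\Gamma_L$, $Y_R=0$ and $Y_\lambda=\mathcal K_\lambda X=S_\lambda^{\rm in}-f_R\Gamma_\lambda$, so that $X=g\sum_aY_a\,g^\dagger$. Applying (\ref{K2}) with $f_R$ and with $f_L$, and using (\ref{maxp}), we get $0\le Y_a\le(f_L-f_R)\Gamma_a$. Each bath conserves charge:
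\[
\int\Tr(Y_\lambda A-\Gamma_\lambda X)\,dE=\int\Tr(S_\lambda^{\rm in}p-S_\lambda^{\rm out}n)\,dE=0 .
\]
Let $\mathcal L$ consist of the left lead and the baths acting only in $z<0$. Let $\mathcal R$ be the rest, and $\mathcal C\subset\mathcal R$ the baths acting on both sides of $z=0$. A set as a subscript denotes a sum over it. With $A_{\mathcal L}=g\Gamma_{\mathcal L}g^\dagger\le A$,
\[
\frac{hI}{2e}=\int\Tr(\Gamma_{\mathcal R}X-Y_{\mathcal R}A)\,dE
=\int\Tr\big(\Gamma_{\mathcal R}gY_{\mathcal L}g^\dagger-\Gamma_{\mathcal L}gY_{\mathcal R}g^\dagger\big)dE
\le\int(f_L-f_R)\Tr\Gamma_{\mathcal R}A_{\mathcal L}\,dE .
\]
Let $\chi$ project on $z<0$, and let $\tilde H=H+(\Sigma+\Sigma^\dagger)/2$. We have $(1-\chi)g^{-1}A_{\mathcal L}=0$. The imaginary part of its trace gives
\[
\Tr\Gamma_{\mathcal R}A_{\mathcal L}=\Tr\Big(i[\chi,\tilde H]+\tfrac12\{\chi,\Gamma_{\mathcal C}\}\Big)A_{\mathcal L}.
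\]
The matrix in parentheses acts only in $|z|\le r$ and has norm at most $J+3s$.

Let $P$ project on the layer, and set $W_i=e^{-\kappa|z_i|}$ and $\Psi=g\Gamma^{1/2}$, so that $A=\Psi\Psi^\dagger$. Define $\|Z\|_*^2=\int e^{-\beta\xi}\|Z\|_2^2\,dE$ and $q=\|WP\Psi\|_*$. With (\ref{window}) we obtain
\begin{equation}
I\le\frac{2e}{h}(1-e^{-\beta eU})(J+3s)\,e^{2\kappa r}q^2.\label{cut}
\end{equation}

\paragraph{Spectral weight in the layer.} We have
\[
e^{-\beta\xi(E'-\omega)}f_L(E')\le e^{-\beta\xi(E')}\max(1,e^{-\beta\omega}).
\]
For $\omega<0$ this holds because $\xi$ has slope at most one. For $\omega\ge0$ it follows from the monotonicity of $\xi$ if $E'\le\mu_L$, and from $f_L\le e^{-\beta\xi}$ otherwise. The same inequality holds with $E'+\omega$ and $1-f_R$ in place of $E'-\omega$ and $f_L$. Together with (\ref{kms}) and (\ref{maxp}), these give
\[
\int e^{-\beta\xi}\,\Gamma_\lambda\,dE\le\sigma_\infty^2\int e^{-\beta\xi}M_\lambda AM_\lambda\,dE .
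\]
Let $P'$ project on $\ell/2\le|z|<\ell/2+r$. The sum rule gives $\|P'\Psi\|_*^2\le2\pi N'$. No lead acts in the layer, and $\sum_\lambda M_\lambda W^2PM_\lambda\le e^{2\kappa r}W^2(P+P')$. Hence
\[
\|WP\Gamma^{1/2}\|_*\le\bar\sigma\big(q+\sqrt{2\pi N'}\,e^{-\kappa\ell/2}\big).
\]
Projecting $g^{-1}\Psi=\Gamma^{1/2}$ on the layer gives
\[
(Pg^{-1}P)P\Psi=P\Gamma^{1/2}+P(H+\Sigma)P'\Psi .
\]
For $\xi\le\Delta$, the argument leading to (\ref{bare}) shows that $\|W(Pg^{-1}P)^{-1}W^{-1}\|\le1/\delta$ on the layer. Moreover $\|WP(H+\Sigma)P'\|\le e^{\kappa r}(J+s)e^{-\kappa\ell/2}$. Energies with $\xi>\Delta$ contribute at most $2\pi N'e^{-\beta\Delta}$ to $q^2$. The triangle inequality now yields
\[
(\delta-\bar\sigma)\,q\le\sqrt{2\pi N'}\,\Big\{\big[\bar\sigma+e^{\kappa r}(J+s)\big]e^{-\kappa\ell/2}+\delta e^{-\beta\Delta/2}\Big\}.
\]
Squaring with the Cauchy--Schwarz inequality and inserting into (\ref{cut}) proves (\ref{slab}).

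\section{}

After the polaron transformation \cite{lang}, the grand-canonical Hamiltonian $\hat H$ has three parts: a function of the occupations, free oscillators, and hopping terms $H_{ij}c_i^\dagger c_jU_{ij}$ with unitary oscillator operators $U_{ij}$. Let $\nu_i=\langle c_i^\dagger c_i\rangle$ be the Gibbs occupation per spin.

In the eigenbasis of $\hat H$, the ratio $(1-\nu_i)/\nu_i$ is the mean of $e^{\beta\omega}$, where $\omega$ is the energy removed by $c_i$. Jensen's inequality gives the energy--entropy balance inequality \cite{roepstorff},
\[
\langle c_i^\dagger[c_i,\hat H]\rangle\le kT\nu_i\ln(1/\nu_i).
\]
The left side is at least $\epsilon_i\nu_i-\sum_{j\ne i}|H_{ij}|\sqrt{\nu_i\nu_j}$. Hence, whenever $\nu_i>e^{-\beta\Delta}$,
\begin{equation}
(\epsilon_i-\Delta)\sqrt{\nu_i}<\sum_{j\ne i}|H_{ij}|\sqrt{\nu_j}.\label{sub}
\end{equation}
Put $b_i=\max(e^{-\beta\Delta/2},e^{-\kappa(\ell/2-|z_i|)})$. Then $b_j\le b_ie^{\kappa|z_i-z_j|}$, and $b_i\ge1$ outside the layer. Suppose the maximum of $\sqrt{\nu_i}/b_i$ exceeds one. It is then attained in the layer, at an orbital where (\ref{sub}) holds and $\sqrt{\nu_j}\le\sqrt{\nu_i}\,e^{\kappa|z_i-z_j|}$ for all $j$. This contradicts (\ref{add}). Thus $\nu_i\le b_i^2$ everywhere.

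The current operator $\hat I$ across $z=0$ involves only orbitals with $|z|\le r$. Each of its terms ends with an annihilation operator, so
\[
\langle\hat I^2\rangle^{1/2}\le\frac{4e}{\hbar}J_\times\max_{|z_i|\le r}b_i .
\]
Kubo's formula is $G(\tau)=\beta\int_0^\tau(\hat I(t),\hat I)\,dt$, with the Kubo--Mori inner product. Since $|(\hat I(t),\hat I)|\le(\hat I,\hat I)\le\langle\hat I^2\rangle$, the bound (\ref{exact}) follows.

\end{document}
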